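\documentclass[a4paper, 12pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}

\title{Real forms on rational surfaces from torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J26, 14J50, 14P25}
\keywords{Rational surfaces, real forms, real structures, torsion points}

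\begin{document}

\begin{abstract}
We give a short proof of Bot's theorem that smooth complex projective rational surfaces can have arbitrarily many real forms. The real forms we construct are distinguished by the Euler characteristics of their real loci.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a complex variety $X$, a variety $X_0$ over $\RR$ is called a \textit{real form} of $X$ if it becomes isomorphic to $X$ after extending scalars to $\CC$. A smooth projective surface has only finitely many real forms, up to isomorphism, unless it is rational or a nonminimal surface birational to a K3 or an Enriques surface \cite{DGLOWY}. The first projective variety with infinitely many is due to Lesieutre \cite{Les}, and the first projective surface to Dinh and Oguiso \cite{DO}. The rational case, singled out by Kharlamov \cite{Kha}, remained open for longer. Benzerga \cite{Ben16} proved finiteness for rational surfaces without automorphisms of positive entropy, and Bot then showed that no bound holds for all rational surfaces at once:

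\begin{theorem}[{\cite[Theorem 1.2]{Bot}}] \label{thm: main}
Let $r$ be a positive integer. Then some smooth complex projective rational surface has at least $r$ real forms, no two of which are isomorphic over $\RR$.
\end{theorem}

We know of two earlier proofs. Bot blows up $5r$ points on a plane cubic and twists complex conjugation by $r$ cubic involutions. To separate the resulting real forms, she determines how an arbitrary automorphism of the surface can act on the cubic, and derives a parity obstruction in the Picard group. The theorem also follows from the later result of Dinh, Oguiso and Yu \cite{DOY} that a single rational surface can have infinitely many real forms; see the introduction of \cite{DOYZ} for a variant of their example. Their proof goes through the automorphisms and elliptic fibrations of a Kummer K3 surface, and builds on \cite{DO}. In both cases, the work lies in showing that certain involutions are not conjugate in the full automorphism group, which requires information about every automorphism.

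The proof given here needs no such information, because our real forms have different topology. Let $C$ be the elliptic curve $y^2=x^3+1$, with neutral element $o$, and let $Y$ be the rational surface obtained by resolving the quotient of $C\times C$ by a diagonal automorphism of order three. The group $\SL_2(\ZZ)$ acts on $Y$, and $(p,q)\mapsto(\overline{p},-\overline{q})$ defines a real structure on it. If $p\in C(\RR)$ has prime order at least five, then $(\pm p,o)$ give two real points of $Y$, whereas $(o,\pm p)$ give two conjugate points. We take $r$ such points of $C(\RR)$, of different orders, and for each of them we blow up one of these two pairs. By the Chinese remainder theorem, the complex surface does not depend on which pairs are chosen. The Euler characteristic of its real locus, however, drops by one for each real point blown up.

We thus obtain slightly more than Theorem~\ref{thm: main}: the real loci are pairwise nonhomeomorphic, see Theorem~\ref{thm: explicit}. We do not recover the infinitely many real forms of \cite{DOY}. On a fixed surface, the Lefschetz formula leaves only finitely many values for the Euler characteristic of a real locus.

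Neither $Y$ nor its automorphisms are new. The surface is the blow-up of $\PP^2$ in the twelve points of the dual Hesse configuration, see \cite{Tot} or \cite[Section 1.3]{CLM}, and it appears in \cite{Ben17} as an example with a large automorphism group but finitely many real forms. We prove the little we need about it. The idea of creating real forms by blowing up a variety with many automorphisms comes from \cite{Les, DO}, and \cite{DOY} applies it to another rational quotient of a product of elliptic curves. What we add is the choice of torsion points as centres, which makes the difference between the real forms visible in their real loci.

Section~\ref{sec: real} recalls what a blow-up does to a real locus. We construct $Y$ in Section~\ref{sec: surface}, choose the points in Section~\ref{sec: points}, and conclude in Section~\ref{sec: forms}. Real loci carry the Euclidean topology, and $\chi$ denotes the topological Euler characteristic.

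\section{Real structures and blow-ups} \label{sec: real}

By a \textit{real structure} on a complex projective variety $X$ we mean an involution $\rho$ of the scheme $X$ lying over complex conjugation on $\Spec\CC$. By Galois descent, $X/\langle\rho\rangle$ is then a real form of $X$, whose real locus is the set $X^{\rho}\subset X(\CC)$ of fixed points of $\rho$; see \cite[Chapter I]{Sil}. An isomorphism over $\RR$ induces a homeomorphism of real loci. Hence real structures with different values of $\chi(X^{\rho})$ give nonisomorphic real forms. The behaviour of this number under blowing up is classical.

\begin{lemma} \label{lem: blow-up}
Let $\rho$ be a real structure on a smooth complex projective surface $V$, and let $S\subset V(\CC)$ be a finite $\rho$-stable set containing exactly $m$ fixed points of $\rho$. Then $\rho$ lifts to a real structure on the blow-up of $V$ in $S$, and the real locus of the lift has Euler characteristic $\chi(V^{\rho})-m$.
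\end{lemma}

\begin{proof}
The involution $\rho$ preserves the ideal sheaf of $S$, so it lifts to the blow-up. Away from $S$, nothing changes. The exceptional curves over two points exchanged by $\rho$ are disjoint and exchanged by the lift, so they contain no real points. At each of the $m$ fixed points, the compact topological surface $V^{\rho}$ undergoes a real blow-up: the point is replaced by the circle $\PP^1(\RR)$, and a disc around it by a M\"obius band. Each of these replacements lowers $\chi$ by one.
\end{proof}

\section{A rational surface with an action of \texorpdfstring{$\SL_2(\ZZ)$}{SL(2,Z)}} \label{sec: surface}

Let $C\subset\PP^2$ be the smooth cubic with affine equation $y^2=x^3+1$, and take its point at infinity $o$ as neutral element. Put $\omega\coloneqq e^{2\pi i/3}$. The automorphism
\[
\theta\colon C\to C,\qquad (x,y)\mapsto(\omega x,y)
\]
has order three and fixes $o$, so it respects the group law. Its fixed points are $o$ and $(0,\pm1)$. We let $\theta$ act diagonally on $A\coloneqq C\times C$, where its fixed points form a subgroup $F$ of order nine. This action lifts to the blow-up $\widehat{A}$ of $A$ in $F$, and we set
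\[
Y\coloneqq\widehat{A}/\langle\theta\rangle .
\]
We write $\pi\colon A\setminus F\to Y$ for the natural map. Two points have the same image under $\pi$ exactly when they lie in the same $\theta$-orbit.

\begin{proposition} \label{prop: Y}
The surface $Y$ is smooth, projective and rational.
\end{proposition}

\begin{proof}
As the quotient of a projective surface by a finite group, $Y$ is projective.

The regular form $dx/y$ on $C$ vanishes nowhere, and $\theta$ multiplies it by $\omega$. Integrating it on both factors, we obtain analytic coordinates centred at any given point of $F$ in which $\theta(u,v)=(\omega u,\omega v)$. In the chart of $\widehat{A}$ with coordinates $u$ and $w=v/u$, the action is $(u,w)\mapsto(\omega u,w)$, so the quotient is smooth, with coordinates $u^3$ and $w$. The other chart is symmetric, and off the exceptional curves the action is free. Thus $Y$ is smooth.

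Write $\CC(A)=\CC(x_1,y_1,x_2,y_2)$, where $y_i^2-1=x_i^3$. The functions
\[
s\coloneqq\frac{y_2-1}{y_1-1},\qquad t\coloneqq\frac{x_2}{x_1}
\]
are $\theta$-invariant, so $K\coloneqq\CC(s,t)$ is contained in $\CC(Y)$. Dividing one curve equation by the other gives $s(y_2+1)=t^3(y_1+1)$. After substituting $y_2=1+s(y_1-1)$, this reads
\[
(s^2-t^3)(y_1-1)=2(t^3-s).
\]
If $s^2=t^3$, this would force $s^2=s$, which is impossible as $s$ is not constant. Therefore $y_1\in K$, and hence $y_2\in K$ and $x_1^3\in K$. Since $x_2=tx_1$, the field $\CC(A)=K(x_1)$ has degree at most three over $K$. It has degree exactly three over $\CC(Y)$, so $\CC(Y)=\CC(s,t)$, and $Y$ is rational.
\end{proof}

A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$ acts on $A$ as the automorphism $(p,q)\mapsto(ap+bq,\,cp+dq)$. As $C$ and its group law are defined over $\RR$, we also have the real structure
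\[
\rho\colon A\to A,\qquad (p,q)\mapsto(\overline{p},-\overline{q}),
\]
where the bar denotes conjugation of coordinates.

\begin{lemma} \label{lem: descent}
Each $g\in\SL_2(\ZZ)$ induces an automorphism $g_Y$ of $Y$, and $\rho$ induces a real structure $\rho_Y$ on $Y$. They satisfy $g_Y\pi=\pi g$ and $\rho_Y\pi=\pi\rho$ on $A\setminus F$.
\end{lemma}

\begin{proof}
Since $\theta$ respects the group law of $C$ and $\overline{\omega}=\omega^{-1}$, we have $g\theta=\theta g$ and $\rho\theta=\theta^{-1}\rho$. So $g$ and $\rho$ normalise $\langle\theta\rangle$. They therefore preserve $F$, lift to $\widehat{A}$, and descend to the quotient $Y$.
\end{proof}

\section{Choice of the points} \label{sec: points}

Fix $r\geq1$ and distinct primes $\ell_1,\ldots,\ell_r\geq5$. The identity component of the compact one-dimensional Lie group $C(\RR)$ is a circle, so we can choose a point $p_i\in C(\RR)$ of order $\ell_i$ for each $i$. For $0\leq k\leq r$, consider the set of $2r$ points
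\[
S_k\coloneqq\{\,(\pm p_i,o)\mid 1\leq i\leq k\,\}\ \cup\ \{\,(o,\pm p_i)\mid k<i\leq r\,\}\subset A .
\]
It is disjoint from $F$, because $F$ is a group of order nine.

\begin{lemma} \label{lem: points}
For every $0\leq k\leq r$, the following hold.
\begin{enumerate}
\item The set $\pi(S_k)$ is $\rho_Y$-stable and contains exactly $2k$ fixed points of $\rho_Y$. \label{item: count}
\item There is an automorphism of $Y$ mapping $\pi(S_r)$ onto $\pi(S_k)$. \label{item: move}
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $p_i$ are real, $\rho$ fixes $(\pm p_i,o)$ and exchanges the two points $(o,\pm p_i)$. By Lemma~\ref{lem: descent}, statement \ref{item: count} follows once we know that $\pi$ is injective on $S_k$. Two distinct points of $S_k$ in one $\theta$-orbit would have the same order, so they would be of the form $z$ and $-z$. But $\theta^j(z)=-z$ implies $z=\theta^{3j}(z)=-z$, a contradiction.

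For \ref{item: move}, the Chinese remainder theorem provides an integer $a$ with $a\equiv1 \pmod{\ell_i}$ for $i\leq k$ and $a\equiv0\pmod{\ell_i}$ for $i>k$. Take
\[
g\coloneqq\begin{pmatrix}a&-1\\1-a&1\end{pmatrix}\in\SL_2(\ZZ).
\]
Then
\[
g(p_i,o)=\bigl(ap_i,(1-a)p_i\bigr)=
\begin{cases}(p_i,o)&\text{if } i\leq k,\\ (o,p_i)&\text{if } i>k.\end{cases}
\]
As $g(-z)=-g(z)$, we get $g(S_r)=S_k$, and so $g_Y$ maps $\pi(S_r)$ onto $\pi(S_k)$.
\end{proof}

\section{Arbitrarily many real forms} \label{sec: forms}

Theorem~\ref{thm: main} is contained in the following explicit statement.

\begin{theorem} \label{thm: explicit}
For $r\geq1$, let $X$ be the blow-up of $Y$ in the $2r$ points of $\pi(S_r)$. Then $X$ is a smooth complex projective rational surface, and it has $r+1$ real forms whose real loci have pairwise different Euler characteristics. In particular, no two of them are isomorphic over $\RR$.
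\end{theorem}

\begin{proof}
The surface $X$ is smooth, projective and rational because $Y$ is, by Proposition~\ref{prop: Y}. For $0\leq k\leq r$, let $X_k$ be the blow-up of $Y$ in $\pi(S_k)$. By Lemma~\ref{lem: points}\,\ref{item: count} and Lemma~\ref{lem: blow-up}, it has a real form $W_k$ with
\[
\chi\bigl(W_k(\RR)\bigr)=\chi(Y^{\rho_Y})-2k .
\]
The automorphism of Lemma~\ref{lem: points}\,\ref{item: move} lifts to an isomorphism $X\cong X_k$ over $\CC$. Hence $W_0,\ldots,W_r$ are all real forms of $X$, and the Euler characteristics of their real loci are distinct.
\end{proof}

\end{document}
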